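# Computable duality beyond local compactness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Melnikov and Nies proved that three notions of computable presentation agree for totally disconnected locally compact (t.d.l.c.) groups. We extend their theorem and its duality to all non-Archimedean locally Roelcke precompact Polish groups. This class also contains the closed oligomorphic groups and the automorphism group of the regular tree of countably infinite degree. We show that our effectivity hypothesis cannot be omitted. For a class that includes all closed vertex-transitive automorphism groups of connected locally finite graphs, we determine exactly when the computable presentation is unique. This settles questions left open by Melnikov and Nies: $\mathrm{SL}_n(\mathbb Q_p)$ and $\mathrm{Aut}(T_d)$ have unique computable presentations, and some t.d.l.c. group with a unique computable presentation has a noncomputable scale function.

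## 1. Introduction

Groups are Polish, and their isomorphisms and automorphisms are topological. We write $e$ for the identity, $T_d$ for the $d$-regular tree, and $K$ for the halting set, with a fixed computable enumeration.

### 1.1 Previous results

Melnikov and Nies [MN, §§5, 7] proved that the following are uniformly equivalent for a t.d.l.c. group $G$:

- $G$ is isomorphic to a closed subgroup of $S_\infty$ whose tree is computably locally compact (c.l.c.).
- $G$ is isomorphic to a group with computable operations on the paths of a c.l.c. tree.
- The meet groupoid of compact open cosets of $G$ has a computable copy in which indices of subgroups are computable.

Such groups are called *computably t.d.l.c.* Melnikov and Ng [MNg] added a fourth equivalent condition: $G$ has a computably locally compact Polish presentation. Both results depend on local compactness.

For the much larger class of non-Archimedean locally Roelcke precompact groups, Nies and Schlicht [NS, §4] established a Borel duality with meet groupoids. The question of its computable content is raised in [MN, §1.9].

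The following questions are also left open in [MN, §§1.6, 1.8].

1. Are $\mathrm{SL}_n(\mathbb Q_p)$ and $\mathrm{Aut}(T_d)$ *autostable*, that is, are their computable presentations unique up to computable isomorphism? This is proved in [MN] for $\mathbb Q_p$ and $\mathbb Z\ltimes\mathbb Q_p$.
2. Can the scale function be noncomputable in every computable presentation of a group, and can such a group be autostable? In [MN, Appendix 1, with G. Willis], noncomputability is obtained for one particular presentation.

### 1.2 Definitions

A group is *non-Archimedean* if its open subgroups form a neighbourhood basis at $e$. A subset $A$ is *Roelcke precompact* if for each neighbourhood $N$ of $e$ there is a finite $F$ with $A\subseteq NFN$. The group is *locally Roelcke precompact* (LRP) if some neighbourhood of $e$ is Roelcke precompact. See [Z, BT] for background.

For a non-Archimedean LRP group $G$, the *meet groupoid* $\mathcal W(G)$ consists of $\emptyset$ and all cosets of Roelcke precompact open subgroups. Its operations are inversion, intersection, and the partial product $A\cdot B=AB$, which is defined when $A^{-1}A=BB^{-1}$. For subgroups $V\le U$ in $\mathcal W(G)$, the number
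$$\operatorname{rk}(U,V)=|V\backslash U/V|$$
is finite.

A *computable Polish presentation* [MM] consists of a complete compatible metric $d$ and a dense sequence $(q_i)$ such that the reals $d(q_i,q_j)$ are uniformly computable and the group operations are computable on Cauchy names. The metric need not be invariant. A *Baire presentation* is the special case where the space is the set of paths of a computable subtree of $\mathbb N^*$ without leaves. Here we use the metric $2^{-\min\{i:f(i)\ne g(i)\}}$ and the dense sequence of leftmost paths through the nodes.

Given a presentation, let $D$ be the subgroup generated by the $q_i$. Its elements are coded by words; we never need to decide equality in $D$. Put
$$\|g\|=\max\{d(g,e),d(g^{-1},e)\},\qquad N(r)=\{g:\|g\|<r\}.$$

**Definition.** The presentation is *effectively LRP* if there are a rational $r_0>0$ and an algorithm which, given a rational $r>0$, outputs a finite $F\subseteq D$ with $N(r_0)\subseteq N(r)FN(r)$.

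For $C\le S_\infty$, let $C_n$ be the pointwise stabiliser of $\{0,\dots,n-1\}$. A finite injection on $\mathbb N$ is *extendible* if some element of $C$ extends it.

### 1.3 New results

**Theorem A.** *For a non-Archimedean LRP group $G$, the following are equivalent.*

- **(P)** *$G$ has an effectively LRP computable Polish presentation.*
- **(B)** *$G$ has an effectively LRP Baire presentation.*
- **(S)** *$G$ is isomorphic to a closed $C\le S_\infty$ such that extendibility is decidable and, for some $k$, the function $n\mapsto|C_n\backslash C_k/C_n|$ on $n\ge k$ is finite-valued and computable.*
- **(M)** *$\mathcal W(G)$ has a computable copy in which $\operatorname{rk}$ is computable.*

*The translations (P)→(M)→(S)→(B)→(P) are uniform. Going once around this cycle from (P), or from (M), returns an object computably isomorphic to the original.*

We call such a group *computably LRP*, and *autostable* if any two of its effectively LRP presentations are computably isomorphic. For t.d.l.c. groups both notions agree with those of [MN] (Proposition 3.1). For oligomorphic groups, being computably LRP has a model-theoretic characterisation (Corollary 5.4).

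The effectivity hypothesis is needed even for compact abelian groups.

**Theorem B.** *There is a profinite abelian group $G$ with a Baire presentation such that $G$ is not isomorphic to any closed subgroup of $S_\infty$ whose extendible injections are computably enumerable (c.e.). Moreover, $\mathcal W(G)$ has no computable copy.*

This strengthens Melnikov's example [Me, Cor. 1.6] of a computable Polish profinite group with no computable profinite presentation.

A *frame* of $G$ is a pair $(U,E)$, where $U$ is a Roelcke precompact open subgroup and $E=E^{-1}\supseteq U$ is a finite union of double cosets of $U$. Its graph $\Gamma$ has vertex set $G/U$, with $gU$ adjacent to $hU$ when $g^{-1}h\in E\setminus U$.

The frame is *faithful* if $E$ generates $G$ and the finite intersections of conjugates of $U$ form a neighbourhood basis at $e$. Then $\Gamma$ is connected and $G$ is a closed subgroup of $\mathrm{Aut}(\Gamma)$. By compactness, a t.d.l.c. group has a faithful frame exactly when it is compactly generated and has a compact open subgroup with trivial normal core.

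**Theorem C.** *Let $G$ be computably LRP, with a faithful frame and graph $\Gamma$. Let $\mathcal N$ be the normaliser of $G$ in $\mathrm{Aut}(\Gamma)$. Let $\nu(n)$ be the order of the permutation group induced by $\mathcal N$ on the finite set of $G$-orbits of vertex tuples with length and diameter at most $n$. Then*
$$G\text{ is autostable}\iff \nu\text{ is computable}.$$
*In particular, $G$ is autostable if $\mathrm{Out}(G)$ is countable.*

It follows that $\mathrm{SL}_n(\mathbb Q_p)$ and $\mathrm{Aut}(T_d)$ are autostable (Corollary 5.3), which answers Question 1. The next theorem answers the stronger form of Question 2.

**Theorem D.** *There is a closed vertex-transitive subgroup of $\mathrm{Aut}(T_{16})$ which is computably t.d.l.c. and autostable, and whose scale function is noncomputable in every computable presentation.*

The main difficulty in Theorem A is to find decidable open subgroups. In [MN], inclusions $AB\subseteq C$ are verified by a compactness search, which is unavailable here. Section 2 replaces it with an approximate test for membership in a set $NbN$.

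## 2. Computing open subgroups

Fix an effectively LRP presentation of a non-Archimedean group $G$. Computable maps are effectively continuous. We can therefore compute rationals $r_{k+1}\le r_k/2$ such that the symmetric open sets $N_k=N(r_k)$ have the following properties.

- **(N1)** They form a basis at $e$, and $N_{k+1}^3\subseteq N_k$.
- **(N2)** Given $a\in D$ and $k$, we can output a true statement of one of the forms "$a\in N_k$" and "$a\notin N_{k+1}$".
- **(N3)** Given $a\in D$ and $k$, we can compute $l\ge k$ with $aN_la^{-1}\subseteq N_k$.
- **(N4)** Given $k$, we can compute a finite $F_k\subseteq D$ with $N_0\subseteq N_kF_kN_k$.

For (N2), approximate $\|a\|$ closely enough. We call this the *$k$-test*, and say that $a$ *passes* if the first statement is output. Every element of $D\cap N_{k+1}$ passes.

Call $A\subseteq G$ *tame* if $N_mAN_m=A$ for some $m$, and membership in $A$ is decidable for elements of $D$. A *code* for $A$ consists of such a *modulus* $m$ and a decision procedure. Tame sets are clopen. We can decide whether $g\in A$ from a name of any $g\in G$: find $a\in D$ with $a^{-1}g\in N_m$, and decide whether $a\in A$.

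A *bounded* set is a tame set $A$ whose code also supplies, for every $k$, a finite $F\subseteq D$ with $A\subseteq N_kFN_k$. By (N4), tame subsets of $N_0$ are bounded.

**Lemma 2.1.** *The following hold uniformly in codes.*

(a) *Tame sets are closed under Boolean operations, inversion, and left and right translation by elements of $D$. Bounded sets are closed under finite unions, inversion, these translations, and intersection with tame sets.*

(b) *Emptiness of a bounded set is decidable. Hence $A\subseteq B$ is decidable for bounded $A$ and tame $B$.*

(c) *If $A$ and $B$ are bounded, so is $AB$.*

*Proof.* (a) Only translations need comment. If $A$ has modulus $m$, choose $l\ge m$ with $a^{-1}N_la\subseteq N_m$. Then $aA$ has modulus $l$. Given $k$, choose instead $l\ge k$ with $aN_la^{-1}\subseteq N_k$. Then $A\subseteq N_lFN_l$ implies $aA\subseteq N_kaFN_k$. Right translations follow by inversion.

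(b) If $A$ has modulus $m$ and $A\subseteq N_mFN_m$, then $A\neq\emptyset$ if and only if $A\cap F\neq\emptyset$.

(c) A common modulus $m$ of $A$ and $B$ is a modulus of $AB$. For $a\in D$, we have $a\in AB$ if and only if $A\cap aB^{-1}\neq\emptyset$, and this is decidable.

Given $k$, put $l=\max(m,k+1)$. Compute $F$ with $A\subseteq N_lFN_l$. By (a), compute $F'$ with $FB\subseteq N_lF'N_l$. Since $N_lB=B$,
$$AB\subseteq N_lFB\subseteq N_l^2F'N_l\subseteq N_kF'N_k.\qquad\square$$

Part (c) is an effective form of Zielinski's theorem [Z] that products of Roelcke precompact sets in an LRP group are Roelcke precompact. We must now produce small nonempty tame sets.

**Lemma 2.2.** *Given $a,b\in D$ and $k$, we can output a true statement of one of the forms "$a\in N_kbN_k$" and "$a\notin N_{k+2}bN_{k+2}$".*

*Proof.* Compute $l\ge k+2$ such that $a^{-1}N_la$ and $b^{-1}N_lb$ lie in $N_{k+2}$. For each $f\in F_l$, apply the $k$-test to $f$ and to $b^{-1}fa$. If both pass for some $f$, output the first statement. It is true because $a=f^{-1}b(b^{-1}fa)$.

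Otherwise output the second statement. Suppose it were false, so that $a=x^{-1}by$ with $x,y\in N_{k+2}$. Since $x\in N_0$, there are $u,v\in N_l$ with $f=uxv\in F_l$. Both $f$ and
$$b^{-1}fa=(b^{-1}ub)\,y\,(a^{-1}va)$$
then lie in $N_{k+2}^3\subseteq N_{k+1}$. So both pass, a contradiction. $\square$

**Proposition 2.3.** *Given $j\ge1$, we can compute a code for a bounded open subgroup $V_j\subseteq N_j$.*

*Proof.* Try $k=j,j+1,\dots$ in turn. Put $m=k+3$ and $F=F_m\cup\{e\}$. Form a graph on $F$ by joining $a$ and $b$ when Lemma 2.2, with parameter $k$, gives the first answer on $(a,b)$ or on $(b,a)$. Let $Z$ be the connected component of $e$. Stop if every element of $Z$ passes the $(j+1)$-test.

By induction along paths, $Z\subseteq\langle N_k\rangle$. Since $G$ is non-Archimedean, $\langle N_k\rangle\subseteq N_{j+2}$ for large $k$. So the search stops.

For the final $k$, put $Q=N_mZN_m$. Then
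$$N_mQN_m\subseteq N_{j+1}^3\subseteq N_j.$$
We claim that
$$f\in F\ \text{ and }\ N_mfN_m\cap N_mQN_m\ne\emptyset\quad\Longrightarrow\quad f\in Z.\tag{1}$$
Indeed, the hypothesis gives $f\in N_m^3zN_m^3\subseteq N_{k+2}zN_{k+2}$ for some $z\in Z$. Hence $f$ is joined to $z$.

Every point of $N_mQN_m$ lies in $N_0$, and so in $N_mfN_m$ for some $f\in F$. By (1), it lies in $Q$. Thus $N_mQN_m=Q$.

To decide whether $a\in D$ belongs to $Q$, apply the $0$-test. If $a$ does not pass, then $a\notin N_1\supseteq Q$. If it passes, search for $f\in F$ and $u\in D\cap N_m$ with $f^{-1}u^{-1}a\in N_m$. These conditions are c.e., and they can be met by (N4) and the density of $D$. By (1), $a\in Q$ if and only if $f\in Z$. So $Q$ is a tame subset of $N_0$, and is therefore bounded.

As in van Dantzig's classical argument, let $V_j=\{g:gQ=Q\}$. This is a subgroup, and $N_m\subseteq V_j\subseteq Q$ because $e\in Q$. By Lemma 2.1, the equation $aQ=Q$ is decidable for $a\in D$. Hence $V_j$ is tame with modulus $m$, and it is bounded. $\square$

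**Lemma 2.4.** *From any sequence $a_j\in D$ with $g\in a_jV_j$ for all $j$, we can uniformly compute a name of $g$.*

*Proof.* Fix a rational $\varepsilon>0$. By effective continuity, enumerate triples of basic balls $(O_1,O_2,O)$ such that $O_1O_2\subseteq O$, the radius of $O$ is less than $\varepsilon$, and the sets $O_1\times O_2$ cover $G\times G$.

Search for such a triple, a number $j$, and $a\in D\cap O_1\cap a_jV_j$ with
$$d(e,\text{centre of }O_2)+r_j<\text{radius of }O_2.$$
Then $g\in aV_j\subseteq O_1O_2\subseteq O$, so the centre of $O$ is within $\varepsilon$ of $g$. The search succeeds: take a triple with $(g,e)\in O_1\times O_2$, take $j$ large, and use the density of $D$. $\square$

## 3. Proof of Theorem A

**(P)⇒(M).** Every Roelcke precompact open subgroup equals $V_jFV_j$ for some $j$ and some finite $F\subseteq D$. By Lemma 2.1, all sets of this form are uniformly bounded, and we can decide which of them are subgroups. Those that are subgroups are open and Roelcke precompact.

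Translating these subgroups by elements of $D$ and adding $\emptyset$ gives a list of codes for exactly the elements of $\mathcal W(G)$. Equality is decidable, so we can remove repetitions. By Lemma 2.1, we can decide whether a groupoid product is defined, compute a code for the result of each operation, and locate that result in the list.

Given subgroups $V\le U$, compute a finite $F\subseteq D$ with $U\subseteq VFV$. Then $\operatorname{rk}(U,V)$ is the number of distinct sets $VfV$ with $f\in F\cap U$, which is computable.

**(M)⇒(S).** We use the translation action, as in [MN]. Identify $\mathcal W(G)$ with its computable copy, whose domain is a computable subset of $\mathbb N$. Let $G$ act on nonempty cosets by left translation and fix all other numbers.

The stabiliser of a nonempty coset $A$ is $A\cdot A^{-1}$. These stabilisers are open and form a basis at $e$. So the action is a topological embedding $\Phi:G\to S_\infty$. Its image $C$ is a Polish subgroup, and hence is closed.

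For nonempty cosets $A,B$, the set $\{g:gA=B\}$ equals $B\cdot A^{-1}$ if this product is defined, and is empty otherwise. So a finite injection $A_i\mapsto B_i$ between nonempty cosets is extendible exactly when all the products $B_i\cdot A_i^{-1}$ are defined and have nonempty intersection. Since all other numbers are fixed, extendibility is decidable. This part does not use $\operatorname{rk}$.

Choose $k$ so that some number below $k$ denotes a nonempty coset. For $n\ge k$, we can compute $\Phi^{-1}(C_n)\in\mathcal W(G)$ as a finite intersection of stabilisers. Applying $\operatorname{rk}$ gives $|C_n\backslash C_k/C_n|$.

**(S)⇒(B).** Represent $g\in C$ by the sequence $(g(0),g^{-1}(0),g(1),g^{-1}(1),\dots)$. These sequences are the paths of a computable tree without leaves. The group operations are computable, and $N(2^{1-2n})=C_n$.

Put $\bar n=(0,\dots,n-1)$. Elements $g,h\in D$ lie in the same double coset of $C_n$ exactly when some element of $C$ sends $(\bar n,g\bar n)$ to $(\bar n,h\bar n)$. This is decidable. For $n\ge k$, enumerate $D\cap C_k$ until representatives of $|C_n\backslash C_k/C_n|$ distinct double cosets have appeared. They form a finite set $F$ with $C_k=C_nFC_n$.

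**(B)⇒(P)** is immediate. All the constructions above are uniform.

**The round trip from (P).** The map $\Phi$ is computable. Given a name of $g$ and a coset $A=aV$ with $a\in D$, search for $b\in D$ with $b^{-1}ga\in V$; then $gA=bV$. Conversely, $\Phi(g)$ provides all the cosets $gV_j$. So $\Phi^{-1}$ is computable by Lemma 2.4.

**The round trip from (M).** Let $A$ be a nonempty coset in the original copy, and put $V=A^{-1}\cdot A$. The set $\Phi(A)=\{g\in C:g(V)=A\}$ is tame, uniformly in $A$.

For $n\geq k$, put $V'=V\cap\Phi^{-1}(C_n)$. Then $\Phi(V')$ is the pointwise stabiliser of a known finite set. Using $\operatorname{rk}(V,V')$, we find representatives of its double cosets in $\Phi(V)$ as in (S)⇒(B). So $\Phi(V)$ and its translate $\Phi(A)$ are uniformly bounded. We can therefore locate $\Phi(A)$ in the new copy. This gives the required computable isomorphism. $\square$

**Examples.** Condition (S) holds with $k=0$ for $S_\infty$, for $\mathrm{Aut}(\mathbb Q,<)$, and for the automorphism group of the random graph.

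It holds with $k=1$ for $\mathrm{Aut}(T_{\aleph_0})$. There, a finite injection is extendible exactly when it preserves distances. The double cosets correspond to the distance matrices of the tuples $(\bar n,g\bar n)$ with $g(0)=0$, and all of these are realised in a finite subtree computable from $n$.

None of these four groups is locally compact.

**Proposition 3.1.** *A t.d.l.c. group is computably LRP if and only if it is computably t.d.l.c. For these groups, our notion of autostability agrees with that of [MN].*

*Proof.* In a t.d.l.c. group, a Roelcke precompact open subgroup is a finite union of compact double cosets. So $\mathcal W(G)$ is the meet groupoid of [MN]. We show that in any computable copy, $\operatorname{rk}$ is computable if and only if the index is computable.

Left cosets $A,B$ of $V$ lie in the same double coset of $V$ exactly when $V\cap(B\cdot A^{-1})\ne\emptyset$. Given $[U:V]$, we can list the left cosets of $V$ in $U$, and so compute $\operatorname{rk}(U,V)$.

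Conversely, suppose $\operatorname{rk}$ is computable. For $V'\le U$, we can list left cosets $A_i$ of $V'$ representing all double cosets of $V'$ in $U$. Then $V'$ is normal in $U$ exactly when $A_i\cdot A_i^{-1}=V'$ for all $i$. Given $V\le U$, search for $V'\le V$ normal in $U$. We obtain
$$[U:V]=\operatorname{rk}(U,V')/\operatorname{rk}(V,V').$$

For autostability, first note that a Baire presentation on a c.l.c. tree is effectively LRP. A small $N(r_0)$ lies in a cone with computably bounded branching, and we can search for a finite cover of this cone by the uniformly c.e. open sets $aN(r)$, $a\in D$.

Conversely, by Theorem A, every effectively LRP presentation is computably isomorphic to the translation action on a computable copy of $\mathcal W(G)$ with computable index. This action has a c.l.c. tree by the proof of [MN, Theorem 5.1]. $\square$

## 4. Proof of Theorem B

Let $p=p_i$ be the $i$-th odd prime. Define a finite subgroup $G_i$ of $\mathbb R/\mathbb Z$ by
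$$G_i=\begin{cases}p^{-1}\mathbb Z/\mathbb Z&\text{if }i\notin K,\\ 2^{-(s+p)}\mathbb Z/\mathbb Z&\text{if $i$ enters $K$ at stage $s$.}\end{cases}$$
Put $G=\prod_iG_i$. We give Baire presentations of the $G_i$ uniformly in $i$. Interleaving them gives a Baire presentation of $G$.

For $0\le a<p$, let $J(a,n)$ be the open arc with centre $a/p$ and radius $2^{-n}/(2p)$. The arcs $J(a,0)$ are disjoint. With arithmetic modulo $p$,
$$J(a,n+1)+J(b,n+1)\subseteq J(a+b,n),\qquad -J(a,n)=J(-a,n).$$

If $i\notin K$, represent $a/p$ by the path $a0^\infty$.

If $i$ enters $K$ at stage $s$, give each $x\in G_i$ a *label* $\ell(x)\ge p$ that effectively codes the pair $(s,x)$. If $x$ lies in no arc $J(a,0)$, represent it by $\ell(x)0^\infty$. Otherwise represent it by $a0^n\ell(x)0^\infty$, where $n\le s$ is largest with $x\in J(a,n)$. Each $J(a,s)$ meets $G_i$, because its length exceeds $2^{-(s+p)}$.

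Let $S_i$ be the tree of initial segments of these paths. It has no leaves, and it is decidable uniformly in $i$. Indeed, $a0^n\in S_i$ exactly when $i$ does not enter $K$ before stage $n$. A string containing a purported label specifies a stage $s$, and so can be checked directly.

In both cases, if $a0^n\in S_i$, then the path of $x$ extends $a0^n$ exactly when $x\in J(a,n)$.

To compute the first $n+1$ entries of the path of $x+y$, read $n+2$ entries of each input. If these are $a0^{n+1}$ and $b0^{n+1}$, output $(a+b)0^n$. This is correct by the preceding paragraph. Otherwise we have seen a label, so we know $s$. We can then identify $x$ and $y$ and add them exactly. Inversion is treated in the same way.

Now suppose that $G\cong C\le S_\infty$. All orbits of $C$ are finite, by compactness. If $i\notin K$, then $C$ has an element of order $p_i$, and this element has a cycle of length $p_i$. If $i\in K$, then no finite continuous quotient of $G$ has order divisible by $p_i$, so no element of $C$ has such a cycle.

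Thus $i\notin K$ if and only if some $p_i$-cycle is an extendible finite injection. The extendible injections are therefore not c.e. Finally, a computable copy of $\mathcal W(G)$ would give a group $C\cong G$ with decidable extendibility, by the proof of (M)⇒(S). $\square$

## 5. Autostability

We reduce the problem to a structure made of finite pieces. For oligomorphic groups, the profiniteness of $\mathcal N/G$ that appears below is due to Nies and Paolini [NP]. The diagonalisation is in the spirit of Nurtazin's autostability criterion [Nu] and of the criterion of Miller and Shlapentokh for algebraic fields [MS].

### 5.1 The orbit structure

Let $(U,E)$ be any frame, not necessarily faithful. Let $\Theta$ be the set of $G$-orbits of nonempty finite tuples of vertices of $\Gamma$ that have finite diameter. We equip $\Theta$ with length, diameter, and the *reindexing maps*
$$G(x_1,\dots,x_n)\circ\sigma=G(x_{\sigma(1)},\dots,x_{\sigma(m)}),\qquad \sigma:\{1,\dots,m\}\to\{1,\dots,n\}.$$

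Let $\Theta_n$ consist of the orbits with length and diameter at most $n$, together with the reindexing maps between lengths at most $n$. Isomorphisms between such structures restrict to all lower levels.

A structure $\Xi\cong\Theta$ on a set of natural numbers is an *effective copy* if the finite structure $\Xi_n$ can be computed from $n$.

**Lemma 5.1.** *An effectively LRP presentation and codes for $U$ and $E$ uniformly yield an effective copy of $\Theta$, together with a representative of each orbit.*

*Proof.* Represent vertices as $aU$ with $a\in D$. We have $\operatorname{dist}(aU,bU)\le r$ exactly when $a^{-1}b\in E^r$, where $E^0=U$. Tuples $(a_iU)$ and $(b_iU)$ lie in the same orbit exactly when $\bigcap_i b_iUa_i^{-1}\ne\emptyset$. Both conditions are decidable by Lemma 2.1.

We list representatives for $\Theta_n$ with first entry $U$, by induction on length. Given such a tuple $(a_iU)$, compute its stabiliser $V=\bigcap_i a_iUa_i^{-1}$. Since $E^n$ is bounded, we can compute a finite $F\subseteq D$ with $E^n\subseteq VFU$. Up to the action of $V$, every one-point extension of diameter at most $n$ is obtained by appending some $fU$ with $f\in F$. Discard repetitions and tuples of too large a diameter. $\square$

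From now on, fix a faithful frame, and put $X=G/U$.

A *model* of a copy $\Xi$ of $\Theta$ is a nonempty countable set $Y$ with a map $\operatorname{tp}$ from nonempty finite tuples of $Y$ to $\Xi$ such that:

- $\operatorname{tp}$ preserves length and commutes with reindexing;
- $y=z$ if and only if $\operatorname{tp}(y,z)$ has diameter $0$;
- if deleting the last coordinate of $q\in\Xi$ gives $\operatorname{tp}(\bar y)$, then $q=\operatorname{tp}(\bar y,z)$ for some $z\in Y$.

Let $\mathrm{Aut}(Y)$ be the group of permutations preserving $\operatorname{tp}$. The set $X$, with $\operatorname{tp}(\bar x)=G\bar x$, is a model of $\Theta$. Since $G$ is closed in $\mathrm{Sym}(X)$, we have $\mathrm{Aut}(X)=G$.

**Lemma 5.2.**

(a) *Let $Y,Y'$ be models of $\Xi,\Xi'$, and let $\theta:\Xi\to\Xi'$ be an isomorphism. There is a bijection $f:Y\to Y'$ with $\operatorname{tp}(f\bar y)=\theta(\operatorname{tp}\bar y)$ for all $\bar y$. It conjugates $\mathrm{Aut}(Y)$ onto $\mathrm{Aut}(Y')$. If the data are computable, $f$ can be chosen computable.*

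(b) *Every effective copy $\Xi$ has a computable model.*

*Proof.* (a) Use back-and-forth on pairs of tuples with $\operatorname{tp}(\bar y')=\theta(\operatorname{tp}\bar y)$. Any pair of points can start the process, since there is only one orbit of length one. The third condition in the definition of a model supplies each extension, which can be found by search. The second condition makes the resulting relation a bijection.

(b) We build elements $p_k\in\Xi$ of length $k$, each restricting to its predecessor. Consider each pair $(\sigma,q)$ at infinitely many steps, where $\sigma$ is a nonempty finite sequence of positive integers and $q\in\Xi$.

At step $k$, suppose that the entries of $\sigma$ are at most $k$ and that deleting the last coordinate of $q$ gives $p_k\circ\sigma$. Then search for $p_{k+1}$ extending $p_k$ with $p_{k+1}\circ(\sigma,k+1)=q$. Such an element exists because $\Xi\cong\Theta$ and $X$ is a model of $\Theta$. At all other steps, repeat the last coordinate.

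For a tuple $\sigma$ of positive integers, put $\operatorname{tp}(\sigma)=p_k\circ\sigma$ for large $k$. Identify $i$ and $j$ when $\operatorname{tp}(i,j)$ has diameter $0$. Each $p_k$ corresponds to an actual tuple in $X$, so this is a decidable equivalence relation respected by $\operatorname{tp}$. The quotient is the required model. $\square$

The normaliser $\mathcal N$ acts on $\Theta$ by automorphisms, with kernel $G$. By Lemma 5.2(a), every automorphism of $\Theta$ is induced by a permutation of $X$ that preserves distances and normalises $G$. Therefore
$$\mathcal N/G\cong\mathrm{Aut}(\Theta).\tag{2}$$

Let $P_n$ be the image of $\mathrm{Aut}(\Theta)$ in $\mathrm{Aut}(\Theta_n)$, so that $\nu(n)=|P_n|$. For $s\ge n$, let $P_{n,s}$ be the image of $\mathrm{Aut}(\Theta_s)$ in $\mathrm{Aut}(\Theta_n)$. The finite groups $P_{n,s}$ are uniformly computable and decrease with $s$. By König's lemma, their intersection is $P_n$.

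### 5.2 Proof of Theorem C

**Suppose that $\nu$ is computable.** Take two effectively LRP presentations $G,G'$ of the group, and transport the frame from $G$ to $G'$ by an arbitrary isomorphism. Codes for the two frames are finite data, which we fix. Lemma 5.1 gives effective copies $\Theta,\Theta'$ with computable models $X,X'$.

Let $I_{n,s}$ be the set of restrictions to $\Theta_n$ of isomorphisms $\Theta_s\to\Theta'_s$. These uniformly computable finite sets decrease to the set $I_n$ of restrictions of isomorphisms $\Theta\to\Theta'$. Since $|I_n|=\nu(n)$, we can compute $I_n$ by waiting until $|I_{n,s}|=\nu(n)$.

Each member of $I_n$ extends to a member of $I_{n+1}$, so there is a computable isomorphism $\Theta\to\Theta'$. By Lemma 5.2(a), a computable bijection $f:X\to X'$ conjugates $G$ onto $G'$.

The action of $G$ on $X$ is computable. Conversely, a name of $g$ can be computed from its action on $X$. Given $j$, search for finitely many vertices whose common stabiliser lies in $V_j$. They exist by faithfulness, and the inclusion is decidable. Then find $a_j\in D$ agreeing with $g$ on these vertices. We have $g\in a_jV_j$, so Lemma 2.4 applies.

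The same holds for $G'$. Hence $g\mapsto fgf^{-1}$ is a computable isomorphism with computable inverse.

**Suppose that $\nu$ is not computable.** Then $X$ is infinite. Fix an effectively LRP presentation of $G$. Effectively list codes for all its frames $(U_i,E_i)$, by letting $U_i$ range over the subgroups in $\mathcal W(G)$ and taking $E_i=U_iFU_i$ with $F\subseteq D$ finite, symmetric, and containing $e$. Let $\Theta^i$ be their orbit structures, which are uniformly effective by Lemma 5.1.

Let $(\varphi_l)$ list the partial computable functions. We build an effective copy $\Xi$ of $\Theta$ meeting all the requirements
$$R_{i,l}:\quad \varphi_l\text{ is not an isomorphism }\Theta^i\to\Xi.$$

Start with a copy $\Xi_1$ of $\Theta_1$. At stage $s$ we have $\Xi_s\cong\Theta_s$. Given any isomorphism $h:\Theta_s\to\Xi_s$, we can adjoin fresh numbers to form $\Xi_{s+1}$ so that $h$ extends to an isomorphism $\Theta_{s+1}\to\Xi_{s+1}$. Call this *extending along $h$*.

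A requirement $R_{i,l}$ with $\langle i,l\rangle\le s$ *needs attention* at stage $s$ if it has not yet acted, $\Theta^i_{s+1}\cong\Theta_{s+1}$, and there is $n\le s$ such that

- $\varphi_l$ converges on all of $\Theta^i_n$ within $s$ steps, and
- $P_{n,s}\neq P_{n,s+1}$.

These conditions are decidable. If no requirement needs attention, extend along any $h$. Otherwise the least such requirement acts as follows.

Fix isomorphisms $\iota:\Theta^i_{s+1}\to\Theta_{s+1}$ and $h:\Theta_s\to\Xi_s$. Choose $\alpha\in\mathrm{Aut}(\Theta_s)$ whose restriction to $\Theta_n$ is not in $P_{n,s+1}$. If we extend along $h$, the restrictions to level $n$ of the isomorphisms $\Theta^i_{s+1}\to\Xi_{s+1}$ form the set $hP_{n,s+1}\iota$. If we extend along $h\alpha$, they form the disjoint set $h\alpha P_{n,s+1}\iota$. Choose an option for which this set does not contain $\varphi_l|\Theta^i_n$. This meets $R_{i,l}$ permanently.

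Put $\Xi=\bigcup_s\Xi_s$. By König's lemma, $\Xi\cong\Theta$.

Suppose that $\varphi_l$ is an isomorphism $\Theta^i\to\Xi$. Then $R_{i,l}$ never acts. Each requirement acts at most once, so there is $s_0\ge\langle i,l\rangle$ from which on $R_{i,l}$ never needs attention. Given $n$, compute $t\ge\max(n,s_0)$ such that $\varphi_l$ converges on $\Theta^i_n$ within $t$ steps. Since $\Theta^i\cong\Theta$, we must have $P_{n,s}=P_{n,s+1}$ for all $s\ge t$. Thus $\nu(n)=|P_{n,t}|$, and $\nu$ is computable. This contradiction shows that all requirements are met.

By Lemma 5.2, $\Xi$ has a computable model $Y$, and $H=\mathrm{Aut}(Y)$ is isomorphic to $G$. Since $Y$ is infinite, we may take $Y=\mathbb N$.

The group $H$ satisfies (S) with $k=1$. A finite injection is extendible exactly when it preserves $\operatorname{tp}$. The double cosets in $H_n\backslash H_1/H_n$ correspond to the elements of $\Xi$ of length $2n$ whose two halves both equal $\operatorname{tp}(\bar n)$ and whose coordinates $1$ and $n+1$ coincide. Their diameter is at most twice that of $\operatorname{tp}(\bar n)$, so we can count them. Theorem A now gives an effectively LRP Baire presentation of $H$.

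Suppose that $\psi:G\to H$ is a computable isomorphism. The pair
$$\bigl(H_1,\ \{h\in H:\operatorname{tp}(0,h(0))\text{ has diameter}\le1\}\bigr)$$
is a frame of $H$ with orbit structure $\Xi$. Its preimage under $\psi$ is $(U_i,E_i)$ for some $i$. Then
$$G(a_1U_i,\dots,a_nU_i)\longmapsto\operatorname{tp}\bigl(\psi(a_1)(0),\dots,\psi(a_n)(0)\bigr)\qquad(a_1,\dots,a_n\in D)$$
is a computable isomorphism $\Theta^i\to\Xi$. This contradicts the requirements, so $G$ is not autostable.

**Finally, suppose that $\mathrm{Out}(G)$ is countable.** The centraliser $Z$ of $G$ in $\mathrm{Aut}(\Gamma)$ is countable, because $G$ is transitive and so an element of $Z$ is determined by its value at one vertex. The homomorphism $\mathcal N/G\to\mathrm{Out}(G)$ has kernel $ZG/G$. By (2), the profinite group $\mathrm{Aut}(\Theta)$ is therefore countable, and hence finite. So $\nu$ is eventually constant, and in particular computable. $\square$

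### 5.3 Consequences

**Corollary 5.3.** *The groups $\mathrm{Aut}(T_d)$, for $3\le d\le\aleph_0$, and $\mathrm{SL}_n(\mathbb Q_p)$, for $n\ge2$, are autostable.*

*Proof.* These groups are computably LRP by [MN, §§3, 7] and Section 3.

For $\mathrm{Aut}(T_d)$, let $U$ be the stabiliser of a vertex $v$, and let $E=\{g:\operatorname{dist}(v,gv)\le1\}$. This frame is faithful and $\Gamma=T_d$. Hence $\mathcal N=G$ and $\nu\equiv1$.

The group $\mathrm{SL}_n(\mathbb Q_p)$ is compactly generated, and its proper normal subgroups lie in its finite centre. So every sufficiently small compact open subgroup has trivial core, and there is a faithful frame.

By the classical description [Di, Ch. IV], its automorphism group is generated by conjugations by $\mathrm{GL}_n(\mathbb Q_p)$, field automorphisms, and inverse transpose. The field $\mathbb Q_p$ has no nontrivial automorphism, and $\mathbb Q_p^\times/(\mathbb Q_p^\times)^n$ is finite. So the outer automorphism group is finite, and Theorem C applies. $\square$

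**Corollary 5.4.** *A closed oligomorphic group $G\le S_\infty$ is computably LRP if and only if $G\cong\mathrm{Aut}(M)$ for a decidable $\aleph_0$-categorical structure $M$ whose number of $n$-types is a computable function of $n$.*

*Proof.* Given such an $M$ and $n$, search for formulas partitioning $M^n$ into as many nonempty pieces as there are $n$-types. These pieces are the orbits of $\mathrm{Aut}(M)$. This decides extendibility. It also lets us count the orbits of $2n$-tuples whose two halves have the type of $\bar n$. So (S) holds with $k=0$.

Conversely, let $U$ be the stabiliser of a tuple meeting every orbit of $G$ on $\mathbb N$. Then $(U,G)$ is a faithful frame whose graph is complete. Let $M$ be $G/U$ with a relation for each orbit on tuples, so that $\mathrm{Aut}(M)=G$. Lemma 5.1 computes the finitely many orbits of each length and the reindexing maps. Complements and projections of unions of orbits are therefore computable. Thus $M$ has effective quantifier elimination and is as required. $\square$

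**Example 5.5 (both alternatives in Theorem C occur).** Consider finite structures carrying an $(i+2)$-uniform hypergraph $R_i$ for each $i$. If $i$ enters $K$ at stage $s$, forbid complete $R_i$-hypergraphs on $i+s+3$ vertices. This is a free amalgamation class, and its finitely many members of each size can be listed effectively. Its Fraïssé limit $M$ is as in Corollary 5.4.

Use the frame $(U,\mathrm{Aut}(M))$, where $U$ is a point stabiliser. Complementing $R_i$ defines an automorphism $\tau_i$ of $\Theta_{i+2}$. If $i\notin K$, it extends to $\Theta$. If $i\in K$, it does not, since an extension would be induced by a permutation of $M$ that sends arbitrarily large $R_i$-independent sets to complete ones.

So $i\notin K$ if and only if $\tau_i\in P_{i+2}$. A computable $\nu$ would let us compute the groups $P_n$, and hence $K$. Therefore $\mathrm{Aut}(M)$ is not autostable.

## 6. Proof of Theorem D

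The *scale* of an element $g$ of a t.d.l.c. group is
$$s(g)=\min_V\,[V:V\cap g^{-1}Vg],$$
where $V$ ranges over the compact open subgroups. We use Möller's formula [Mö]: for every compact open subgroup $U$,
$$s(g)=\lim_n\,[U:U\cap g^{-n}Ug^n]^{1/n}.$$
The idea of changing the scale by closing up an orbit of a coordinate permutation comes from Willis's example, as used in [MN, Appendix 1]. We place it inside a compactly generated group with few automorphisms.

### The group

Let $\Omega=\mathbb Z^2$ and $o=(0,0)$. Let the free group $\Lambda=\langle a,b\rangle$ act on $\Omega$ by
$$a(i,j)=(i+1,j),\qquad b(i,j)=(i,j+1),$$
with the following exception. If $i\ge0$ enters $K$ at stage $s$, put
$$b(i,s)=(i,-s),\qquad b(i,-s-1)=(i,s+1).$$
These permutations are computable, since $b(i,j)$ depends only on the enumeration of $K$ up to stage $|j|$. The action is transitive, because $b$ is the ordinary shift on the column $i=-1$. For $i\geq 0$ and $\lambda_i=a^{-i}ba^i$,
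$$\text{the $\lambda_i$-orbit of $o$ is finite}\iff i\in K.\tag{3}$$

Let $U=\mathrm{Sym}(3)^\Omega$. For $x\in\Omega$, put $U_x=\{u\in U:u(x)=e\}$. Write $U=F\times U_o$, where $F\cong\mathrm{Sym}(3)$ is the factor at $o$. Form $L=U\rtimes\Lambda$, with $(\lambda u\lambda^{-1})(x)=u(\lambda^{-1}x)$, and put
$$G=\langle L,c\mid cuc^{-1}=u\text{ for all }u\in U_o\rangle.$$

Thus $G$ is an HNN extension of $U$ with stable letters $a,b,c$. By the normal form theorem [LS, IV.2], each element can be written uniquely as
$$f_1y_1\cdots f_ny_n\,u.$$
Here $u\in U$, $y_k\in\{a^{\pm1},b^{\pm1},c^{\pm1}\}$ and $f_k\in F$. We require $f_k=e$ unless $y_k=c^{\pm1}$, and we never have both $f_{k+1}=e$ and $y_{k+1}=y_k^{-1}$.

Represent this element by a path whose first entry codes the finite word $f_1y_1\cdots f_ny_n$ and whose remaining entries list the coordinates of $u$. These paths form a c.l.c. tree.

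To multiply a normal form on the right by a stable letter $y$, use
$$uy=y\,(y^{-1}uy)\quad\text{if }y\in\{a^{\pm1},b^{\pm1}\},\qquad fu'y=fyu'\quad\text{if }y=c^{\pm1},\ f\in F,\ u'\in U_o.$$
If a cancellation results, perform it and absorb $f_n$ into the last factor. Each step inspects at most one coordinate and applies a computable map to the last factor.

Multiplication and inversion are therefore computable, and in particular continuous. So $G$ is a computably t.d.l.c. group with compact open subgroup $U$.

By Britton's lemma, $U\cap cUc^{-1}=U_o$. Hence the core of $U$ lies in
$$\bigcap_{\lambda\in\Lambda}\lambda U_o\lambda^{-1}=\bigcap_{x\in\Omega}U_x=\{e\}.$$
The Bass–Serre tree [Se] has vertex set $G/U$ and degree $1+1+1+1+6+6=16$. The action of $G$ on it is faithful and vertex-transitive, with compact open stabilisers. It therefore identifies $G$ with a closed subgroup of $\mathrm{Aut}(T_{16})$. Since $G$ is compactly generated and $U$ has trivial core, $G$ has a faithful frame.

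### Autostability

By Theorem C, it suffices to show that $\mathrm{Out}(G)$ is countable. The group $\mathrm{Aut}(G)$ acts on the countable set $\mathcal W(G)$. So the subgroup $\mathcal A$ stabilising each of
$$U,\quad U_o,\quad aU,\quad bU,\quad cU_o$$
has countable index. We show that its image in $\mathrm{Out}(G)$ is finite.

Let $\phi\in\mathcal A$. Then $\phi(\lambda)\in\lambda U$ for every $\lambda\in\Lambda$. Since $U_o$ is normal in $U$, the automorphism $\phi$ preserves each $U_{\lambda o}=\lambda U_o\lambda^{-1}$. Thus $\phi$ acts on $U$ coordinate by coordinate. All automorphisms of $\mathrm{Sym}(3)$ are inner, so there is $v\in U$ such that $\psi(g)=v^{-1}\phi(g)v$ is the identity on $U$.

The elements $a^{-1}\psi(a)$ and $b^{-1}\psi(b)$ lie in $U$ and centralise $U$. Since $U$ has trivial centre, $\psi$ fixes $a$ and $b$.

Write $v=fv'$ with $f\in F$ and $v'\in U_o$. Both $f$ and $c$ centralise $U_o$, and $\phi(c)\in cU_o$. Hence $\psi(c)=f^{-1}cf\,w$ for some $w\in U_o$. Since $\psi(c)$ also centralises $U_o$, and $U_o$ has trivial centre, we get $w=e$.

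So there are at most six possibilities for $\psi$. Therefore $\mathrm{Out}(G)$ is countable, and $G$ is autostable.

### The scale

Let $\lambda\in\Lambda$ and $g=c\lambda$. We claim that for $u\in U$,
$$g^nug^{-n}\in U\iff\lambda^ju\lambda^{-j}\in U_o\text{ for all }1\le j\le n.\tag{4}$$
If the right side holds, induction gives $g^jug^{-j}=\lambda^ju\lambda^{-j}$ for all $j\le n$. Otherwise, let $j$ be the first failure, and put $w=\lambda^ju\lambda^{-j}\notin U_o$. Then
$$g^nug^{-n}=(c\lambda)^{n-j}\,cwc^{-1}\,(\lambda^{-1}c^{-1})^{n-j}.$$
This word is reduced in the HNN extension of $L$. By Britton's lemma, it does not represent an element of $L$. This proves (4).

It follows that
$$[U:U\cap g^{-n}Ug^n]=6^{\,|\{\lambda^{-j}o\ :\ 1\le j\le n\}|}.$$
By Möller's formula and (3),
$$s(c\lambda_i)=\begin{cases}1&\text{if }i\in K,\\ 6&\text{if }i\notin K.\end{cases}$$

The sequence $(c\lambda_i)$ is uniformly computable in our presentation. By autostability, a computable isomorphism carries it into any other computable presentation, and isomorphisms preserve the scale. If the scale function were computable in any presentation, $K$ would therefore be decidable. $\square$

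## References

- **[BT]** I. Ben Yaacov and T. Tsankov, *Locally $\aleph_0$-categorical theories and locally Roelcke precompact groups*, arXiv:2603.09711.
- **[Di]** J. Dieudonné, *La géométrie des groupes classiques*, 3rd ed., Springer, 1971.
- **[LS]** R. Lyndon and P. Schupp, *Combinatorial Group Theory*, Springer, 1977.
- **[Me]** A. Melnikov, *Computable topological groups and Pontryagin duality*, Trans. Amer. Math. Soc. 370 (2018).
- **[MM]** A. Melnikov and A. Montalbán, *Computable Polish group actions*, J. Symb. Log. 83 (2018).
- **[MN]** A. Melnikov and A. Nies, *Computably totally disconnected locally compact groups*, arXiv:2204.09878.
- **[MNg]** A. Melnikov and K. M. Ng, *Separating notions in effective topology*, Internat. J. Algebra Comput. 33 (2023).
- **[Mö]** R. Möller, *Structure theory of totally disconnected locally compact groups via graphs and permutations*, Canad. J. Math. 54 (2002).
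- **[MS]** R. Miller and A. Shlapentokh, *Computable categoricity for algebraic fields with splitting algorithms*, Trans. Amer. Math. Soc. 367 (2015).
- **[NP]** A. Nies and G. Paolini, *Oligomorphic groups, their automorphism groups, and the complexity of their isomorphism*, arXiv:2410.02248.
- **[NS]** A. Nies and P. Schlicht, *Automorphism groups of non-Archimedean groups*, arXiv:2512.12589.
- **[Nu]** A. T. Nurtazin, *Strong and weak constructivizations and computable families*, Algebra and Logic 13 (1974).
- **[Se]** J.-P. Serre, *Trees*, Springer, 1980.
- **[Z]** J. Zielinski, *Locally Roelcke precompact Polish groups*, arXiv:1806.03752.
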